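\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\E{\mathbb E}
\def\P{\mathbb P}
\def\Q{\mathbb Q}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\G{\mathbb G}
\def\T{\mathbb T}
\def\PP{\mathcal P}
\def\CC{\mathcal C}
\def\TT{\mathcal T}
\def\NN{\mathcal N}
\def\YY{\mathcal Y}
\def\ms{\mathsf}
\def\g{\gamma}
\def\s{\sigma}
\def\al{\alpha}
\def\e{\varepsilon}
\def\vp{\varphi}
\def\La{\Lambda}
\def\nn{\mathfrak n}
\def\one{\mathbf 1}
\def\dif{\,{\rm d}}
\def\Var{\ms{Var}}
\def\Cov{\ms{Cov}}
\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}

\begin{document}

\title[Exact rates of normal approximation in the ADRCM]{Exact rates of normal approximation for clique and subtree counts in age-dependent random connection models}
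\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the speed of convergence in the central limit theorems for clique and subtree counts in the age-dependent random connection model, in every dimension and for every profile function. For clique counts, the error is of order $n^{-1/2}$, $n^{-1/2}\log n$ or $n^{1-1/(2\g)}$, according as the parameter $\g\in(0,1/2)$ lies below, at or above $1/3$. This holds in the Wasserstein and Kolmogorov distances, and in total variation for the joint law of several clique counts. For a single count we also identify the leading term of the error. For subtree counts, we find the exact order for every rooted tree. It depends on the degree of the root as well as on the number of leaves.
\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}

Spatial random graphs with heavy-tailed vertex weights serve as models for networks that have both hubs and many triangles. A basic example is the \emph{age-dependent random connection model} (ADRCM) of Gracar, Grauer, L\"uchtrath and M\"orters \cite{gglm}. Its vertices carry birth times, and a parameter $\g$ governs how strongly old vertices attract edges. The typical degree has tail index $1/\g$. Hence both the limit law of a subgraph count and the speed of convergence to it depend on $\g$.

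Limit theorems for the number of edges were proved in \cite{hj}. Hirsch, Lachi\`eze-Rey and Owada \cite{hlo} then treated cliques and trees on a one-dimensional torus of length $n$, with an indicator as profile function. For clique counts and $\g<1/2$, they bounded the Wasserstein distance to the normal law by $O(n^{-(\eta-1)/2})$, for any $\eta\in(1,2)$ with $\eta(2\g\vee(1-\g))<1$. They also gave a multivariate bound for smooth test functions. Their exponent is always below $1/4$ and vanishes as $\g\to0$. For rooted trees with $\ell$ leaves and $\g<1/(2\ell)$, they proved a central limit theorem (CLT) without a rate. Stable limits beyond these thresholds are the subject of \cite{ho}.

The general tools for Poisson functionals are not adapted to sharp rates in this model. The second-order Poincar\'e inequalities in \cite{lps,ty} involve fourth moments of difference operators, which are unbounded in $n$ once $\g\ge1/4$. The version for low moments in \cite{trauth} is the one used in \cite{hlo}. The cumulant method of \cite{hho} needs moments of all orders. The age-type models in \cite{cxy} have kernels that dominate the larger birth time, which excludes the ADRCM.

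We obtain the following results, for all dimensions and all profile functions.
\begin{enumerate}
\item For clique counts and all $\g<1/2$, we prove matching upper and lower bounds. They hold for the joint law and even in total variation. The limiting covariance matrix is positive definite.
\item For a single clique count, we find the leading term of the error. This gives the sharp constants in total variation and in the Kolmogorov distance.
\item For every rooted tree and all $\g<1/(2\ell)$, we find the exact order, including the logarithmic factors. We also find the Wasserstein order at $\g=1/(2\ell)$.
\end{enumerate}

The proofs use Stein's method and borrow several known ideas. We delete copies one after another, as Barbour, Karo\'nski and Ruci\'nski do in \cite{bkr}. Here this produces a zero-bias coupling in the sense of Goldstein and Reinert \cite{gr}. For independent summands, two-sided bounds by truncated moments and the associated leading terms are classical \cite{hall}, and Hall and Barbour \cite{hb} obtained lower bounds from Stein's identity. Penrose and Peres \cite{pp} smooth a geometric count by means of a conditionally independent part. Barbour, Luczak and Xia \cite{blx,bx} combine such smoothness with Stein's method to obtain multivariate bounds in total variation.

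Section \ref{sec:model} contains the definitions and the theorems. Section \ref{sec:outline} reduces the rate statements to four propositions. Section \ref{sec:mom} gives the moment estimates for cliques, and Sections \ref{sec:wass} and \ref{sec:tv} give the two applications of Stein's method. The leading term is derived in Section \ref{sec:lead}, and trees are treated in Section \ref{sec:tree}. A lemma on small components is proved in the Appendix.

\section{Model and main results}
\label{sec:model}

Fix $d\ge1$, $\beta>0$, $0<\g\le1/2$ and a non-increasing \emph{profile function} $\vp\colon[0,\infty)\to[0,1]$ with $0<\int\vp<\infty$. For an integer $n\ge1$, let $\T_n$ be the cubic $d$-dimensional torus of volume $n$, and let $\PP_n$ be a Poisson process of unit intensity on $\T_n\times(0,1]$. The second coordinate $u_x$ of a vertex $x$ is its \emph{mark}. Vertices with smaller marks are \emph{older}. Independently for all pairs $x=(z,u)$, $y=(z',v)$ with $u<v$, we draw the edge $y\to x$ with probability
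$$\vp\big(|z-z'|^du^\g v^{1-\g}/\beta\big),$$
where $|z-z'|$ is the toroidal distance. This defines the ADRCM $\G$. The setting of \cite{hlo} is $d=1$ and $\vp=\one_{[0,1]}$.

Constants $c,C>0$ may depend on the model parameters, the graphs being counted and the order of the moment considered, but not on $n$. We always take $n$ large, and $a\asymp b$ means $cb\le a\le Cb$. Throughout, $Z$ is standard normal with density $\nn$, and $\widetilde F:=(F-\E F)/\sqrt{\Var F}$.

We write $d_{\ms W}$, $d_{\ms K}$ and $d_{\ms{TV}}$ for the Wasserstein, Kolmogorov and total variation distances. For random vectors, $d_{\ms{cvx}}$ is the largest difference between the probabilities of a convex set. The distance $d_3$ uses $C^3$ test functions whose second and third partial derivatives are bounded by $1$. For $F$ with values in $\Z^q$, we put
$$\Delta(F):=d_{\ms{TV}}(F,[N]),\qquad N\sim\NN(\E F,\Cov F),$$
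where $[\cdot]$ rounds each coordinate to the nearest integer.

\subsection{Rates for clique counts}
Let $\CC_{n,k}$ be the number of $k$-cliques in $\G$, and put $\mathbf C_n:=(\CC_{n,1},\dots,\CC_{n,k})$ and $\Sigma_n:=n^{-1}\Cov(\mathbf C_n)$.

\begin{theorem}
\label{thm:cliq}
Let $0<\g<1/2$ and $k\ge2$, and set
$$r_n:=\begin{cases}n^{-1/2}&\text{if }\g<1/3,\\ n^{-1/2}\log n&\text{if }\g=1/3,\\ n^{1-1/(2\g)}&\text{if }\g>1/3.\end{cases}$$
\begin{enumerate}
\item{\bf Univariate rate.} We have
$d_{\ms W}(\widetilde{\CC_{n,k}},Z)\asymp d_{\ms K}(\widetilde{\CC_{n,k}},Z)\asymp\Delta(\CC_{n,k})\asymp r_n$.
\item{\bf Multivariate rate.} With $V:=n^{-1/2}(\mathbf C_n-\E\mathbf C_n)$, we have
$$\Delta(\mathbf C_n)\asymp d_{\ms{cvx}}\big(V,\NN(0,\Sigma_n)\big)\asymp d_3\big(V,\NN(0,\Sigma_n)\big)\asymp r_n.$$
Moreover, $\Sigma_n$ converges to a positive definite matrix $\Sigma$. If $\vp(t)=O(t^{-\kappa})$ for some $\kappa>2$, then $|\Sigma_n-\Sigma|=O(r_n)$.
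\end{enumerate}
\end{theorem}

To describe the leading term, we need the constant
\begin{equation}
\label{e:ak}
a_k:=\int\prod_{i<k}\vp\big(|z|^dv_i^{1-\g}/\beta\big)\prod_{i<j<k}\vp\big(|z_i-z_j|^dv_i^\g v_j^{1-\g}/\beta\big)\in(0,\infty).
\end{equation}
Here $z_{k-1}=0$, and the integral is over $z,z_1,\dots,z_{k-2}\in\R^d$ and $0<v_1<\dots<v_{k-1}<1$. We will see that a vertex with small mark $u$ lies in about $a_ku^{-\g}$ cliques of size $k$.

\begin{theorem}
\label{thm:lead}
Let $0<\g<1/2$ and $k\ge2$, and let $F=\CC_{n,k}$ have mean $\mu$ and variance $\s^2$. Set
$$\rho_n:=\begin{cases}\E[\widetilde F^3]&\text{if }\g<1/3,\\ \frac32n(a_k/\s)^3\log n&\text{if }\g=1/3,\\ n(a_k/\s)^{1/\g}&\text{if }\g>1/3.\end{cases}$$
Let $\psi:=-\nn'''/6$ if $\g\le1/3$, and otherwise
$$\psi(w):=\frac1\g\int_0^\infty\Big(\nn(w-y)-\nn(w)+y\nn'(w)-\frac{y^2}2\nn''(w)\Big)\frac{{\rm d}y}{y^{1+1/\g}}.$$
Then $\rho_n\asymp r_n$ and, with $I_j:=\{w\colon|\mu+\s w-j|\le1/2\}$,
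\begin{equation}
\label{e:lead}
\sum_{j\in\Z}\Big|\P(F=j)-\int_{I_j}(\nn+\rho_n\psi)\Big|=o(\rho_n).
\end{equation}
In particular,
\begin{equation}
\label{e:const}
\Delta(F)\sim\frac{\rho_n}2\int_\R|\psi|\qquad\text{and}\qquad d_{\ms K}(\widetilde F,Z)\sim\sup_{w\in\R}\Big(\rho_n\Big|\int_{-\infty}^w\psi\Big|+\frac{\nn(w)}{2\s}\Big).
\end{equation}
\end{theorem}

\subsection{Rates for subtree counts}
Let $\ms T$ be a tree on $k\ge2$ vertices, with all edges directed towards a root $\ms r$, as in \cite{hlo,ho}. Let $\TT_{n,\ms T}$ be the number of subgraphs of $\G$, not necessarily induced, that are isomorphic to $\ms T$. Counting injective homomorphisms instead multiplies this by a constant, which does not affect $\widetilde{\TT_{n,\ms T}}$.

Let $\ell$ be the number of leaves, that is, of vertices without children. Let $b$ be the number of children of the root. Let $m$ be the number of vertices, other than the root and the leaves, that have exactly one leaf among their descendants. Put
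$$\theta:=\frac{\g(b-\ell\g)}{1-\g},\qquad
J_\theta(\delta):=\begin{cases}\delta^3&\text{if }\theta<1/3,\\ \delta^3\log(1/\delta)&\text{if }\theta=1/3,\\ \delta^{1/\theta}&\text{if }\theta>1/3.\end{cases}$$
Note that $\theta\le\ell\g$, with equality exactly when $b=\ell$, that is, when $\ms T$ branches at most at the root.

\begin{theorem}
\label{thm:tree}
Let $F=\TT_{n,\ms T}$.
\begin{enumerate}
\item{\bf Below the threshold.} If $\ell\g<1/2$, then $\Var F\asymp n$ and, with $\delta_n:=n^{\ell\g-1/2}(\log n)^m$,
\begin{equation}
\label{e:treerate}
d_{\ms W}(\widetilde F,Z)\asymp d_{\ms K}(\widetilde F,Z)\asymp\Delta(F)\asymp
\begin{cases}n^{-1/2}&\text{if }\ell\g<1/3,\\ n^{-1/2}(\log n)^{3m+1}&\text{if }\ell\g=1/3,\\ J_\theta(\delta_n)&\text{if }\ell\g>1/3.\end{cases}
\end{equation}
If $\ell\g<1/3$, then \eqref{e:lead} and \eqref{e:const} hold with $\rho_n=\E[\widetilde F^3]$ and $\psi=-\nn'''/6$.
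\item{\bf At the threshold.} If $\ell\g=1/2$, then $\Var F\asymp n(\log n)^{2m+1}$. For $b<\ell$, we have $d_{\ms W}(\widetilde F,Z)\asymp J_\theta(\delta_n)$ with $\delta_n:=(\log n)^{-1/2}$. For $b=\ell$, the variable $\widetilde F$ does not converge in law to $Z$.
\end{enumerate}
\end{theorem}

For instance, let $\g=1/5$. A root with two leaves as children has the rate $n^{-1/4}$. Attaching this tree to a new root keeps $\ell=2$ but changes the rate to $n^{-3/10}$.

\begin{remark}[What is not covered]
For trees with $\ell\g\ge1/3$, we determine the order but not the constant. For $\ell\g=1/2$, our lower bound also holds for $d_{\ms K}$, but we prove the upper bound only for $d_{\ms W}$.
\end{remark}

\section{Proof outline}
\label{sec:outline}

\subsection{General setup}
Let $F$ be one of $\CC_{n,k}$, $\mathbf C_n$ and $\TT_{n,\ms T}$, and let $\mu:=\E F$. Thus $F=(F_1,\dots,F_q)$ counts the \emph{copies} of connected directed graphs $H_1,\dots,H_q$, of which $H_q$ is the largest and has $k$ vertices. Let $D_x$ be the number of copies containing the vertex $x$. For a vertex set $S$, let $A_S\in\Z^q$ list the numbers of copies that meet $S$, and let $|A_S|$ be their total. Deleting $S$ turns $F$ into $F-A_S$. We write $\al\sim\al'$ if two copies, possibly equal, share a vertex. Pairs and triples of copies are ordered. All errors will be expressed through
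$$\La(s):=\E\sum_{x\in\PP_n}\Psi(D_x/s),\qquad\Psi(t):=t^2\wedge t^3.$$
Note that $\La(s)\asymp\La(s')$ if $s\asymp s'$.

To \emph{plant} a finite graph means to add its vertices to $\PP_n$, declare its edges present, and draw all other edges as usual. We write $D(u)$ for $D_x$ when the single vertex $x=(0,u)$ is planted. Two standard facts are used repeatedly.
\begin{itemize}
\item \emph{Mecke formula} \cite[Theorem 4.4]{lp}. An expected sum over tuples of copies is the integral, against the intensity measure of the tuples, of the expected summand with the tuple planted. Deleting the planted vertices leaves a graph with the law of $\G$, whatever the tuple.
\item \emph{Harris--FKG inequality}. In a planted model, two bounded functions that increase under the addition of vertices and edges are non-negatively correlated. This follows from Harris' inequality given the vertices, and then from \cite[Theorem 20.4]{lp}.
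\end{itemize}

Disjoint pairs of copies of $H_i$ and $H_j$ have expected number $\mu_i\mu_j$. So $\Cov(F_i,F_j)$ is the expected number of intersecting pairs. For such a pair, write $\partial_{\al\al'}:=\partial_i\partial_j$. Let $\xi$ be an independent uniform variable on $[0,1]$. For $f\in C^2(\R^q)$ with derivatives of polynomial growth,
\begin{equation}
\label{e:stein}
\begin{split}
\sum_{i,j}\Cov(F_i,F_j)\,\E\,\partial_i\partial_jf(F)&=\E\sum_{\al\sim\al'}\partial_{\al\al'}f(F-A_{\al\cup\al'}),\\
\E\big[(F-\mu)\cdot\nabla f(F)\big]&=\E\sum_{\al\sim\al'}\partial_{\al\al'}f(F-\xi A_\al).
\end{split}
\end{equation}
The first line is the Mecke formula. For the second, the same formula shows that $\E[(F_i-\mu_i)\partial_if(F)]$ is the expected sum of $\partial_if(F)-\partial_if(F-A_\al)$ over the copies $\al$ of $H_i$. It remains to write this difference as an integral along the segment.

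\begin{lemma}[Connected tuples]
\label{lem:count}
Let $j\in\{2,3\}$, and let $\omega\equiv1$ or $\omega(t)=1\wedge(t/s)$. Summing over the $j$-tuples of copies with connected union, we have, with constants depending only on $k$,
$$\sum\omega\big(|A_{\al_1\cup\dots\cup\al_j}|\big)\asymp\sum_xD_x^j\,\omega(D_x).$$
\end{lemma}
\begin{proof}
There are $D_x^j$ tuples of copies through $x$, each has $|A|\ge D_x$, and each arises from at most $k$ vertices $x$. Conversely, assign each tuple to a vertex $x$ of its union that maximizes $D_x$. Then $|A|\le jkD_x$. The tuples assigned to $x$ can be built one copy at a time, each new copy passing through a known vertex $y$ with $D_y\le D_x$. So there are at most $CD_x^j$ of them.
\end{proof}

In particular, $\s^2:=\Var F\asymp\E\sum_xD_x^2$ if $q=1$.

\subsection{Proof outline for Theorems \ref{thm:cliq} and \ref{thm:tree}}
The first two propositions compare the distances with $\La$.

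\begin{proposition}[Smooth test functions]
\label{pr:wass}
Let $q=1$. Then $d_{\ms W}(\widetilde F,Z)\le C\La(\s)$. Moreover, there is $h\in C_c^\infty(\R)$, depending only on $k$, with $\E h(\widetilde F)-\E h(Z)\ge c\La(\s)$.
\end{proposition}

\begin{proposition}[Total variation]
\label{pr:tv}
Let $\g<1/2$ and suppose that $\E\sum_xD_x^2=O(n)$. Then the eigenvalues of $\Sigma_n:=n^{-1}\Cov F$ lie in $[c,C]$, and $V:=n^{-1/2}(F-\mu)$ satisfies
$$\Delta(F)+d_{\ms{cvx}}\big(V,\NN(0,\Sigma_n)\big)+d_3\big(V,\NN(0,\Sigma_n)\big)\le C\La(\sqrt n).$$
\end{proposition}

The other two evaluate $\La$.

\begin{proposition}[Cliques]
\label{pr:cliq}
Let $\g<1/2$, and let $F$ be $\CC_{n,k}$ or $\mathbf C_n$. Then $\E\sum_xD_x^p\asymp n$ for $1\le p<1/\g$, and $\La(\sqrt n)\asymp r_n$. The matrices $\Sigma_n$ converge, at the rate $O(r_n)$ if $\vp(t)=O(t^{-\kappa})$ with $\kappa>2$.
\end{proposition}

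\begin{proposition}[Trees]
\label{pr:tree}
Let $\ell\g\le1/2$ and $F=\TT_{n,\ms T}$. Then $\s^2$ has the order stated in Theorem \ref{thm:tree}, and $\E\sum_xD_x^p=O(n)$ for $1\le p<1/(\ell\g)$. If $\theta<1/2$, then $\La(\s)$ has the order on the right of \eqref{e:treerate}, with $\delta_n$ as in the relevant part of that theorem. If $\theta=1/2$, then $\La(\s)\ge c$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:cliq} and of the rates in Theorem \ref{thm:tree}]
The upper bounds and the statements on $\Sigma$ follow directly from the propositions. Let $q=1$ and take $h$ from Proposition \ref{pr:wass}. The difference $\E h(\widetilde F)-\E h(Z)$ is at most $\|h'\|_\infty d_{\ms W}$ and at most $\|h'\|_{L^1}d_{\ms K}$. This gives the lower bounds for these distances, and the failure of the CLT when $\theta=1/2$.

A Taylor expansion around the midpoint of each $I_j$ shows that $\E h(([N]-\mu)/\s)=\E h(Z)+O(\s^{-2})$. Hence $\Delta(F)\ge c\La(\s)-C/n$. The multivariate lower bounds follow by looking at the last coordinate.
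\end{proof}

The expansion \eqref{e:lead} is proved in Section \ref{sec:lead}, for cliques and trees together.

\section{Moment and covariance asymptotics for clique counts}
\label{sec:mom}

Fix $t_0>0$ with $\vp(t_0)>0$. Since $\vp$ is integrable and at least $\vp(t_0)$ on $[0,t_0]$,
\begin{equation}
\label{e:kernel}
\pi_n(u,v):=\int_{\T_n}\vp\big(|z|^du^\g v^{1-\g}/\beta\big)\dif z\asymp n\wedge u^{-\g}v^{\g-1}.
\end{equation}
So a planted vertex with mark $u$ has Poisson numbers of older and younger neighbors in $\PP_n$, with means $O(1)$ and $O(u^{-\g})$.

\begin{lemma}[Sums over neighbors]
\label{lem:sum}
In a planted model, let $\YY$ be the set of Poisson vertices with marks in a given interval, or the set of those among them that are adjacent to a given planted vertex. Let $p\ge1$, and let $X_y\ge0$ be scores with $\|X_y\|_{2p}\le M$ whenever $y$ is planted as a further element of $\YY$. Then $\|\sum_{y\in\YY}X_y\|_p\le C(1+\E|\YY|)M$.
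\end{lemma}
\begin{proof}
We have $(\sum_yX_y)^p\le|\YY|^{p-1}\sum_yX_y^p$. By the Mecke formula and the Cauchy--Schwarz inequality, the expectation is at most $\E|\YY|\,(\E(1+|\YY|)^{2p-2})^{1/2}M^p$. The claim follows because $|\YY|$ is Poisson distributed.
\end{proof}

Let $O_x$ be the number of vertices, including $x$, that can be reached from $x$ by a directed path of length at most $k$. Induction on the length, using Lemma \ref{lem:sum}, gives
\begin{equation}
\label{e:O}
\|O_x\|_p\le C
\end{equation}
for every $p$, uniformly over planted graphs of bounded size that contain $x$.

\begin{lemma}[Cliques at a vertex]
\label{lem:hub}
Let $\g<1/2$. Let $F$ be $\CC_{n,k}$ or, in $(i)$, also $\mathbf C_n$.
\begin{enumerate}
\item[$(i)$] $\|D_x\|_p\le Cu_x^{-\g}$ for every $p$, uniformly over planted graphs of bounded size that contain $x$.
\item[$(ii)$] With probability at least $c$, a planted vertex with mark $u\le1/2$ forms at least $c(u^{-\g}\wedge n^{2/3})$ cliques of size $k$ with Poisson vertices.
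\item[$(iii)$] $\E\sum_\al\sum_{x\ne y\in\al}D_xD_y=O(n)$.
\item[$(iv)$] $\|u^\g D(u)-a_k\|_2\to0$ as $u\to0$, uniformly over $n$ with $u^{-\g}\le n^{2/3}$.
\end{enumerate}
\end{lemma}
\begin{proof}
$(i)$ Sorting cliques by their youngest vertex gives $D_x\le O_x^k+\sum_{y\to x}O_y^k$. Now apply \eqref{e:O} and Lemma \ref{lem:sum}.

$(ii)$ Count only the cliques whose other vertices have marks above $1/2$. This count grows stochastically as $u$ decreases, so we may assume $u^{-\g}\le n^{2/3}$. Place one vertex within distance $\frac12(\beta t_0u^{-\g})^{1/d}$ of the planted one, and the others within $\frac12(\beta t_0)^{1/d}$ of that vertex. Each edge is then present with probability at least $\vp(t_0)$. So the mean is at least $cu^{-\g}$, and the claim follows from $(i)$ and the Paley--Zygmund inequality.

$(iii)$ Plant $\al$. By $(i)$, we may replace $D_xD_y$ by $Cu_x^{-\g}u_y^{-\g}$. Keep only the edges of $\al$ at its youngest vertex, and call the mark of that vertex $v$. Integrating over another vertex gives $O(1)$, or $C\int_0^vu^{-2\g}v^{\g-1}\dif u=O(v^{-\g})$ if that vertex is $x$ or $y$. The total is at most $Cn\int_0^1v^{-2\g}\dif v$.

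$(iv)$ Let $x=(0,u)$. The variance of $D(u)$ is the expected number of pairs of cliques through $x$ that share another vertex. Arguing as in $(iii)$,
$$\Var D(u)\le\E\sum_{\al\ni x}\sum_{y\in\al\setminus\{x\}}D_y\le Cu^{-\g}+C\int_u^1u^{-\g}v^{\g-1}v^{-\g}\dif v=o(u^{-2\g}).$$
Cliques whose youngest vertex is $x$ contribute $O(1)$ to the mean. For the others, write the remaining vertices as $(u^{-\g/d}z+z_i,v_i)$, with $v_1<\dots<v_{k-1}$ and $z_{k-1}=0$. The Jacobian is $u^{-\g}$. Since $nu^\g\to\infty$ and $\vp$ is continuous almost everywhere, the integrand converges almost everywhere to that of \eqref{e:ak}. It is dominated by the integrable function $\vp(|z|^dv_{k-1}^{1-\g}/\beta)\prod_{i\le k-2}\vp(|z_i|^dv_i^\g v_{k-1}^{1-\g}/\beta)$. Hence $u^\g\E D(u)\to a_k$.
\end{proof}

We will use that $\E\Psi(X)\le\Psi(\|X\|_3)$ for $X\ge0$, and that, for $0<\theta<1/2$ and small $\delta$,
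\begin{equation}
\label{e:J}
\int_0^1\Psi(\delta t^{-\theta})\dif t\asymp\int_{\delta^{1/\theta}}^{1/2}(\delta t^{-\theta})^3\dif t\asymp J_\theta(\delta).
\end{equation}

\begin{proof}[Proof of Proposition \ref{pr:cliq}]
By the Mecke formula, $\La(s)=n\int_0^1\E\Psi(D(u)/s)\dif u$, and similarly for $\E\sum_xD_x^p$. So Lemma \ref{lem:hub}$(i)$, $(ii)$ and \eqref{e:J} give $\E\sum_xD_x^p\asymp n$ and $\La(\sqrt n)\asymp nJ_\g(n^{-1/2})\asymp r_n$. They also give $\La(s)\le CnJ_\g(1/s)$ for large $s$.

Call a clique \emph{long} if one of its vertices is farther than $R$ from the youngest one. The older neighbors of a vertex form a Poisson process with bounded mean. So the expected number of long cliques is at most $Cn\tau(R)$, where
$$\tau(R):=\int_0^1\int_0^v\int_{|z|>R}\vp\big(|z|^du^\g v^{1-\g}/\beta\big)\dif z\dif u\dif v\to0\qquad(R\to\infty).$$
We have $|A_\al|\le s+|A_\al|(1\wedge|A_\al|/s)$. By Lemma \ref{lem:count}, the intersecting pairs that contain a long clique therefore have expected number at most $Cns\tau(R)+Cs^2\La(s)$. The other pairs have diameter at most $4R$, so their expected number per unit volume is the same for all $n\ge(20R)^d$. Thus
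$$|\Sigma_n-\Sigma_{n'}|\le Cs\tau(R)+Cs^2J_\g(1/s),\qquad n,n'\ge(20R)^d.$$
Choosing first $s$ and then $R$ large shows that $\Sigma_n$ converges.

If $\vp(t)=O(t^{-\kappa})$ with $\kappa>2$, pick $a$ with $1<a<(\kappa-1)\wedge\frac{1-\g}\g$. Then $\int_t^\infty\vp\le C(1\wedge t^{-a})$, so the two inner integrals in $\tau(R)$ give at most $C(1\wedge(R^dv)^{-a})$. Hence $\tau(R)\le CR^{-d}$. Taking $R=n^{1/d}/20$ and $s=\sqrt n$ yields the rate $O(r_n)$.
\end{proof}

\section{Proof of Proposition \ref{pr:wass} -- smooth test functions}
\label{sec:wass}

Put $W:=\widetilde F$. Let $\Q[\,\cdot\,]:=\s^{-2}\E\sum_{\al\sim\al'}(\cdot)$, which is the expectation under a probability measure. Define
$$X:=A_{\al\cup\al'}/\s,\qquad W_0:=W-X,\qquad Y:=X-\xi A_\al/\s.$$
Then $(1-\xi)X\le Y\le X$. Under $\Q$, the graph $\G_0$ obtained by deleting $\al\cup\al'$ has the law of $\G$, and $W_0$ has the law of $W$. By \eqref{e:stein},
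\begin{equation}
\label{e:zero}
\E[Wf(W)-f'(W)]=\Q[f'(W_0+Y)-f'(W_0)].
\end{equation}
By Lemma \ref{lem:count}, $\lambda:=\Q[1\wedge X]\asymp\La(\s)$. For a $1$-Lipschitz test function, the solution of Stein's equation satisfies $|f'|\le1$ and $|f''|\le2$ \cite[Lemma 2.4]{cgs}. Hence $d_{\ms W}(W,Z)\le2\lambda$.

For the lower bound, we first show that, for $L\ge2k$,
\begin{equation}
\label{e:tight}
\Q\big[(1\wedge X)\one\{|W_0|>L\}\big]\le C\lambda/L^2.
\end{equation}
With the pair planted, both $X$ and $W_0$ are increasing. By the Harris--FKG and Chebyshev inequalities, the event $W_0<-L$ contributes at most $\lambda/L^2$.

Now consider $W_0>L$. The $\Q$-probability that some vertex lies in more than $L\s/(2k)$ copies in $\G_0$ is at most $(2k/L)^2\La(\s)$. For a copy $\al''$ meeting $\al\cup\al'$, put $W_1:=W-A_{\al\cup\al'\cup\al''}/\s$. Outside the event just considered, $W_0>L$ implies $W_1>L/2$. Since $1\wedge X=\sum_{\al''}(\s\vee A_{\al\cup\al'})^{-1}$, the remaining contribution is at most
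$$\s^{-2}\,\E\sum_{\al,\al',\al''}\frac{\one\{W_1>L/2\}}{\s\vee A_{\al\cup\al'}}.$$
Plant the triple. The indicator is increasing and has mean at most $4/L^2$, while its weight is decreasing. So the Harris--FKG inequality bounds this expression by $4\lambda/L^2$, which proves \eqref{e:tight}.

Fix $L_0\ge2k$ for which the right side of \eqref{e:tight} is at most $\lambda/2$. Let $f_0$ be smooth and convex, zero on $[L_0+2,\infty)$, affine on $(-\infty,-L_0-1]$, and such that $f_0''\ge1$ on $[-L_0,L_0+1]$. Let $\chi$ be smooth, zero on $(-\infty,-2]$ and one on $[-1,\infty)$. For $L\ge L_0$, put $f(w):=f_0(w)\chi(w/L)$. Then $f\in C_c^\infty(\R)$ is convex on $[-L,\infty)$, and $f'$ and $f''$ are bounded uniformly in $L$. So the right side of \eqref{e:zero} is at least
$$\Q\big[(1\wedge Y)\one\{|W_0|\le L_0\}\big]-C\,\Q\big[(1\wedge X)\one\{W_0<-L\}\big]\ge\lambda/4-C\lambda/L^2.$$
Here we used $1\wedge Y\ge(1-\xi)(1\wedge X)$. Choose $L$ large and $h(w):=wf(w)-f'(w)$. Then $\E h(W)\ge\lambda/8$ and $\E h(Z)=0$. All constants depend only on $k$.\qed

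\section{Proof of Proposition \ref{pr:tv} -- total variation}
\label{sec:tv}

Write $\La:=\La(\sqrt n)$. Every $k$-clique contains a spanning copy of $H_q$. So Lemma \ref{lem:hub}$(ii)$ bounds $D_x$ from below for all three choices of $F$. In particular, $\La\ge cn^{-1/2}$.

\subsection{Removing the oldest vertices}
Call a vertex \emph{early} if its mark is below $\e:=n^{-2/(3\g)}$. Let $\G'$ be the graph without the early vertices, and define $F'$, $\mu'$ and $\Sigma_n'$ from it. We claim that
\begin{equation}
\label{e:trunc}
\P(F\ne F')\le Cn^{-1/3}\La,\qquad|\Sigma_n-\Sigma_n'|+n^{-1/2}|\mu-\mu'|\le C\La.
\end{equation}
A planted early vertex has $D_x\ge cn^{2/3}$ with probability at least $c$, whatever else is planted. Thus $\La\ge cn^{1/3}\cdot n\e$, which gives the first bound. Next, let $e_1$ and $e_2$ be the expected numbers of copies and of intersecting pairs that contain an early vertex. Planting a copy gives $e_2\ge cn^{2/3}e_1$. Planting a pair and using Lemma \ref{lem:count} gives
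$$e_2\le C\,\E\sum_{\al\sim\al'}\big(1\wedge|A_{\al\cup\al'}|/\sqrt n\big)\le Cn\La.$$
Since $|\mu-\mu'|\le e_1$ and $n|\Sigma_n-\Sigma_n'|\le Ce_2$, this proves \eqref{e:trunc}.

\subsection{Smoothing by small components}
Let $\widehat\G$ be the ADRCM on a Poisson process of intensity $2$ on $\T_n\times[\e,1]$. We realize $\G'$ by keeping each vertex of $\widehat\G$ according to a fair coin. Let $K$ be the number of components of $\widehat\G$ that are isomorphic to $H_q$. The next lemma is proved in the Appendix.

\begin{lemma}[Many small components]
\label{lem:comp}
Let $\g<1/2$. There is $c_0>0$ such that $\E K\ge2c_0n$, and this also holds with $0$ in place of $\e$. Moreover, $\P(K<c_0n)=O(n^{-a})$ for every $a>0$.
\end{lemma}

Given $\widehat\G$, different components contribute independently to $F'$. The $K$ special components contribute independent copies of a vector $\zeta$. If $q=1$, then $\zeta$ is Bernoulli with parameter $2^{-k}$. If $F=\mathbf C_n$, then $\zeta=(\binom Sj)_{j\le k}$ with $S\sim\ms{Bin}(k,1/2)$. In both cases, the support of $\zeta$ contains $0$ and generates $\Z^q$. The same construction with $\e=0$ gives $\Var(a\cdot F)\ge\E K\,\Var(a\cdot\zeta)\ge cn|a|^2$ for $a\in\R^q$. Together with Lemma \ref{lem:count}, this proves the claim on the eigenvalues.

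Let $B$ be a sum of at least $c_0n-1$ independent copies of $\zeta$, with mass function $p_B$. Writing $\nabla_i$ for the unit difference in direction $i$, we have
\begin{equation}
\label{e:smooth}
\|\nabla_ip_B\|_{\ell^1}\le Cn^{-1/2},\qquad\|\nabla_i\nabla_jp_B\|_{\ell^1}\le Cn^{-1}.
\end{equation}
Indeed, let $a\ne0$ be in the support of $\zeta$. The law of $\zeta$ is a mixture in which the uniform law on $\{0,a\}$ has positive weight. Conditionally on the choices in this mixture, $B$ has an independent summand $a\,\ms{Bin}(S',1/2)$, where $S'$ is binomial with mean at least $cn$. So $d_{\ms{TV}}(B,B+a)\le C\,\E(1+S')^{-1/2}\le Cn^{-1/2}$. The triangle inequality extends this to the unit vectors. The second bound follows by splitting $B$ into two independent halves.

From \eqref{e:trunc}, \eqref{e:smooth} and Lemma \ref{lem:comp}, we also obtain
\begin{equation}
\label{e:smoothF}
\|\nabla_ip_F\|_{\ell^1}\le C\La,\qquad\|\nabla_i\nabla_jp_F\|_{\ell^1}\le Cn^{-1/3}\La.
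\end{equation}

\subsection{Stein's equation}
Let $Z_n\sim\NN(0,\Sigma_n)$ and $h\in C_c^\infty(\R^q)$. The function
$$f(w):=-\int_0^1\E\big[h(tw+\sqrt{1-t^2}Z_n)-h(Z_n)\big]\frac{{\rm d}t}t$$
solves $\sum_{i,j}(\Sigma_n)_{ij}\partial_i\partial_jf(w)-w\cdot\nabla f(w)=h(w)-\E h(Z_n)$. Gaussian integration by parts gives $M:=\|\nabla f\|_\infty\le C\|h\|_\infty$. Let $U$ be the sum of two independent uniform vectors on $[-1/2,1/2]^q$, independent of everything else. We show that
\begin{equation}
\label{e:key}
\big|\E h(V+U/\sqrt n)-\E h(Z_n)\big|\le C\La\big(M+n^{-1/3}\|h\|_\infty\big).
\end{equation}

Put $\bar f:=\E f(\cdot+U/\sqrt n)$. Averaging over a cube of side $n^{-1/2}$ turns a partial derivative into $\sqrt n$ times a difference with step $n^{-1/2}$. So a second derivative of $\bar f$ is $\sqrt n$ times a first difference of a function bounded by $M$, and a third derivative is $n$ times a second difference of such a function. Summation by parts and \eqref{e:smooth} show that
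\begin{equation}
\label{e:lip}
w\mapsto\E\,\partial_i\partial_j\bar f(w+B/\sqrt n)\quad\text{is bounded by $CM$ and is $CM$-Lipschitz.}
\end{equation}
In particular, $|\E\,\partial_i\partial_j\bar f(V')|\le CM$, where $V':=n^{-1/2}(F'-\mu)$.

By \eqref{e:trunc}, we may replace $V$ by $V'$ in \eqref{e:key}. Insert $V'+U/\sqrt n$ into Stein's equation. Then replace $\Sigma_n$ by $\Sigma_n'$, and the factor $V'+U/\sqrt n$ in front of $\nabla f$ by $V'-\E V'$. By \eqref{e:trunc}, these two changes cost $O(M\La)$. By \eqref{e:stein}, which also holds for $\G'$, what remains equals
\begin{equation}
\label{e:pairs}
\frac1n\,\E\sum_{\al\sim\al'}\Big(\partial_{\al\al'}\bar f\big(V'-A_{\al\cup\al'}/\sqrt n\big)-\partial_{\al\al'}\bar f\big(V'-\xi A_\al/\sqrt n\big)\Big),
\end{equation}
where all copies are taken in $\G'$.

Each summand is $O(M\sqrt n)$, and the number of pairs is polynomial in the number of vertices. By the Cauchy--Schwarz inequality and Lemma \ref{lem:comp}, the event $K<c_0n$ contributes $O(M/n)$. On its complement, write the sum over the pairs in $\widehat\G$, with the indicator that the pair is kept. For a fixed pair, condition on $\widehat\G$, on $\xi$, and on all coins except those in the special components that do not contain the pair. Since copies are connected, this determines the indicator, $A_\al$ and $A_{\al\cup\al'}$. Moreover, $F'$ is then a constant plus a sum $B$ as above. By \eqref{e:lip}, the conditional mean of the summand is at most $CM(1\wedge|A_{\al\cup\al'}|/\sqrt n)$ in absolute value. Lemma \ref{lem:count} now bounds \eqref{e:pairs} by $CM\La$, which proves \eqref{e:key}.

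Taking the supremum over $|h|\le1$ gives $d_{\ms{TV}}(F+U,N)\le C\La$. Rounding gives $d_{\ms{TV}}(F+[U],[N])\le C\La$, and \eqref{e:smoothF} allows us to drop $[U]$. So $\Delta(F)\le C\La$. The bound on $d_{\ms{cvx}}$ follows because $|U|\le\sqrt q$, and because the $t$-neighborhood of the boundary of a convex set has Gaussian measure at most $Ct$ \cite[Corollary 3.2]{br}. Finally, if $h$ is a test function for $d_3$, then the second and third derivatives of $f$ are bounded by $1$. In that case \eqref{e:stein} and Lemma \ref{lem:count} give the bound $C\La$ directly.\qed

\section{Proof of Theorem \ref{thm:lead} -- the leading term}
\label{sec:lead}

Let $F$ be a clique count, or a subtree count with $\ell\g<1/3$. We keep the notation of Section \ref{sec:wass}. For $h\in C_c^\infty(\R)$, let
$$g(w)=g_h(w):=\frac1{\nn(w)}\int_{-\infty}^w\big(h-\E h(Z)\big)\nn$$
be the bounded solution of $g'(w)-wg(w)=h(w)-\E h(Z)$. All its derivatives are bounded. Put $\Gamma(w,y):=g'(w)-g'(w+y)$. By \eqref{e:zero}, $\E h(W)-\E h(Z)=\Q[\Gamma(W_0,Y)]$. We first prove that $\rho_n\asymp\La(\s)$ and that, for each fixed $h$,
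\begin{equation}
\label{e:weak}
\E h(W)-\E h(Z)=\rho_n\int h\psi+o(\rho_n).
\end{equation}
The function $\eta(y):=\E h(Z+y)$ satisfies $\eta(y)-\eta(0)=-y\,\E g(Z+y)$. Consequently, $\eta'''(0)=-3\E g''(Z)$ and
\begin{equation}
\label{e:taylor}
y^2\,\E\Gamma(Z,(1-\xi)y)=\eta(y)-\eta(0)-y\eta'(0)-\tfrac12y^2\eta''(0)=:T(y).
\end{equation}

\subsection{Finite third moments}
Suppose that $\g<1/3$ for cliques, or $\ell\g<1/3$ for trees. Then $\E\sum_xD_x^p=O(n)$ for some $p\in(3,4)$. Taking $f(w)=w^2$ in \eqref{e:zero} gives $\rho_n=2\Q[Y]$. This is of order $n^{-1/2}$ by Lemma \ref{lem:count} and the bound $Y\ge(1-\xi)/\s$.

By the mean value theorem, $\Gamma(W_0,Y)=-Yg''(w)$ for some $w\in[W_0,W]$. Write $\s Y=\sum_{\al''}(1-\xi\one\{\al''\sim\al\})$, summing over the copies that meet $\al\cup\al'$. In the term belonging to $\al''$, replace $w$ by $W_1$. By Lemma \ref{lem:count}, the total error is at most
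$$C\s^{-3}\,\E\sum_xD_x^3(1\wedge D_x/\s)\le Cn^{1-p/2}=o(\rho_n).$$
With the triple planted, $W_1$ has the law of $W$. So $\Q[\Gamma(W_0,Y)]=-\Q[Y]\,\E g''(W)+o(\rho_n)$. By the CLT, this equals $\rho_n\eta'''(0)/6+o(\rho_n)$, which is \eqref{e:weak}.

\subsection{Dominant hubs}
Now let $F=\CC_{n,k}$ and $\g\ge1/3$. Then $\rho_n\asymp r_n$ and $n^{-1/2}=o(r_n)$. First,
\begin{equation}
\label{e:onehub}
\Q[\Gamma(W_0,Y)]=\s^{-2}\,\E\sum_x\sum_{\al,\al'\ni x}\Gamma\big(W_0,(1-\xi)D_x/\s\big)+O(n^{-1/2}).
\end{equation}
There are two errors here. For a common vertex $x$, the difference $|\s Y-(1-\xi)D_x|$ is at most the sum of $D_y$ over $y\in(\al\cup\al')\setminus\{x\}$. Also, pairs with several common vertices are counted up to $k$ times. For these, $|\Gamma(W_0,Y)|\le C\s^{-1}\sum_{y\in\al\cup\al'}D_y$, and for each $y$ there is a common vertex $x\ne y$. Both errors are therefore at most $C\s^{-3}\E\sum_\al\sum_{x\ne y\in\al}D_xD_y$, and \eqref{e:onehub} follows from Lemma \ref{lem:hub}$(iii)$.

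Put $y(u):=a_ku^{-\g}/\s$, and replace $D_x/\s$ by $y(u_x)$ in \eqref{e:onehub}. Planting the pair turns the main term into
$$n\s^{-2}\int_0^1\E[D(u)^2]\;\E\Gamma\big(W,(1-\xi)y(u)\big)\dif u.$$
In this integral, replace $\s^{-2}\E[D(u)^2]$ by $y(u)^2$. By Lemma \ref{lem:hub}$(i)$ and the Cauchy--Schwarz inequality, the two replacements cost at most
$$C\int_0^1u^{-2\g}\Big(1\wedge\frac{\|D(u)-a_ku^{-\g}\|_2}\s\Big)\dif u.$$
This is $o(r_n)$. Indeed, given $\delta>0$, Lemma \ref{lem:hub}$(iv)$ provides $u_0$ such that the norm is at most $\delta u^{-\g}$ on $[\e,u_0]$, where $\e=n^{-2/(3\g)}$. By \eqref{e:J}, this range contributes at most $C\delta^{1/\g-2}r_n$ for large $n$. The range $u>u_0$ contributes $O(n^{-1/2})$, and the range $u<\e$ contributes $O(\e^{1-2\g})=o(r_n)$.

Finally, $\Gamma(\cdot,y)$ is $C(1\wedge y)$-Lipschitz, so replacing $W$ by $Z$ costs $O(r_nd_{\ms W}(W,Z))=o(r_n)$. By \eqref{e:taylor}, we are left with
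$$n\int_0^1T(y(u))\dif u=\frac n\g\Big(\frac{a_k}\s\Big)^{1/\g}\int_{a_k/\s}^\infty T(y)\frac{{\rm d}y}{y^{1+1/\g}}.$$
We have $|T|\le C\Psi$ and $T(y)=\eta'''(0)y^3/6+O(y^4)$. This gives \eqref{e:weak}, both for $\g>1/3$ and for $\g=1/3$.

\subsection{From smooth test functions to total variation}
Put $\nu_n(h):=\rho_n^{-1}(\E h(W+U/\s)-\E h(Z))$. Since $U$ is centered, adding it changes $\E h(W)$ by $O(1/n)$. So \eqref{e:weak} gives $\nu_n(h)\to\int h\psi$ for each $h\in C_c^\infty(\R)$. After rescaling, \eqref{e:key} reads
$$|\nu_n(h)|\le C\|g_h\|_\infty+Cn^{-1/3}\|h\|_\infty,$$
and hence also $|\int h\psi|\le C\|g_h\|_\infty$.

For $|h|\le1$, the formula for $g_h$ gives $|g_h(w)|\le C/(1+|w|)$ and $|g_h'|\le C$. So these functions $g_h$ form a totally bounded set in the supremum norm. Given $\delta>0$, choose $h_1,\dots,h_J$ whose solutions form a $\delta$-net of this set. By linearity,
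$$\sup_{|h|\le1}\Big|\nu_n(h)-\int h\psi\Big|\le\max_{i\le J}\Big|\nu_n(h_i)-\int h_i\psi\Big|+C\delta+Cn^{-1/3}.$$
Thus the density of $W+U/\s$ equals $\nn+\rho_n\psi+o(\rho_n)$ in $L^1$. Integrating over the intervals $I_j$ gives \eqref{e:lead} with $F+[U]$ in place of $F$. As $[U]$ is symmetric on $\{-1,0,1\}$, the two mass functions differ by a multiple of a second difference of $p_F$. This is $o(\rho_n)$ by \eqref{e:smoothF}, so \eqref{e:lead} holds.

The first part of \eqref{e:const} follows because $\sum_j|\int_{I_j}\psi|\to\int|\psi|$. For the second, let $w_j$ be the right endpoint of $I_j$. On the interval of length $1/\s$ centered at $w_j$, the distribution function of $W$ is constant and equals $\int_{-\infty}^{w_j}(\nn+\rho_n\psi)+o(\rho_n)$. That of $Z$ varies by $\nn(w_j)/(2\s)+O(\s^{-2})$ on either side of $w_j$.\qed

\section{Proof of Proposition \ref{pr:tree} -- subtree counts}
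\label{sec:tree}

For a vertex $j\ne\ms r$ of $\ms T$, consider the subtree formed by $j$ and its descendants. Let $\ell_j$ be its number of leaves, and let $m_j$ be its number of non-leaves $i$ with $\ell_i=1$. Write $i\to j$ if $i$ is a child of $j$. With $L(u):=\log(e/u)$, put
$$M_j(u):=u^{-\ell_j\g}L(u)^{m_j},\qquad N_j:=\prod_{i\to j}M_i,\qquad N_{\ms r}(u):=\prod_{i\to\ms r}M_i(u)=u^{-\ell\g}L(u)^m.$$
Thus $N_j=1$ for a leaf, $N_j=M_j/L$ for any other $j$ with $\ell_j=1$, and $N_j=M_j$ if $\ell_j\ge2$. Checking these three cases gives
\begin{equation}
\label{e:rec}
\sum_{v\in\{u,2u,4u,\dots\},\,v\le1}(v/u)^\g N_j(v)\le CM_j(u),\qquad\int_u^{v_0}u^{-\g}v^{\g-1}N_j(v)\dif v\ge cM_j(u).
\end{equation}
The second bound holds for any fixed $v_0\in(0,1]$ and all $u\le v_0/2$.

\subsection{Reduction to the root}
Define recursively
$$R_j(x):=O_x\prod_{i\to j}S_i(x),\qquad S_i(x):=\sum_{y\to x}R_i(y).$$
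Then $R(x):=R_{\ms r}(x)$ is the sum, over the homomorphisms of $\ms T$ that send $\ms r$ to $x$, of the product of the weights $O_y$ of the image vertices. Let $D_{y,x}$ count the copies that contain $y$ and are rooted at $x$. At most $O_y$ roots are possible, so $D_y\le O_y\max_xD_{y,x}$. Also, $\sum_yO_yD_{y,x}\le kR(x)$. The functions $\Phi=\Psi(\cdot/\s)$ and $\Phi(t)=t^p$ are increasing and superadditive, and therefore
\begin{equation}
\label{e:root}
\sum_y\Phi(D_y)\le\sum_x\sum_y\Phi(O_yD_{y,x})\le\sum_x\Phi(kR(x)).
\end{equation}

Let $x$ be the youngest vertex of a planted graph of bounded size. Then, for all $p$,
\begin{equation}
\label{e:bulk}
\|R_j(x)\|_p\le CN_j(u_x),\qquad\|S_j(x)\|_p\le CM_j(u_x).
\end{equation}
This follows by induction from the leaves. For $R_j$, including $j=\ms r$, use H\"older's inequality and \eqref{e:O}. For $S_j$, split the marks into intervals $[v,2v)$. In each of them, $x$ has $O((v/u_x)^\g)$ neighbors on average, so Lemma \ref{lem:sum} and \eqref{e:rec} apply. In particular, $\E\sum_xD_x^p=O(n)$ for $p\ell\g<1$.

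\subsection{Roots with mark below $1/n$}
For such roots, \eqref{e:bulk} is not sharp in general, because there are usually no other vertices of comparable age. Since $R(x)\le(|\PP_n|+1)^{2k}$, marks below $n^{-4k-2}$ contribute $O(1/n)$ to $\E\sum_xR(x)^2$ and can be ignored. So plant a single vertex $x$ with mark $u=t/n$, where $n^{-4k-1}\le t\le1$. Put $s_n:=n^{\ell\g}(\log n)^m$ and $\bar\theta:=\theta\vee\frac14$. We claim that
\begin{equation}
\label{e:old}
\|R(x)\|_3\le Cs_nt^{-\bar\theta}.
\end{equation}

Let $u_*:=n^{-1}t^{-\g/(1-\g)}\ge1/n$, so that $u^{-\g}=nu_*^{1-\g}$. For $j\to\ms r$, put
$$\theta_j:=\frac{\g(1-\ell_j\g)}{1-\g}\le\ell_j\g,\qquad B_j:=nu_*^{1-\ell_j\g}(\log n)^{m_j}=n^{\ell_j\g}t^{-\theta_j}(\log n)^{m_j}.$$
Then $\sum_j\theta_j=\theta$ and $\prod_jB_j=s_nt^{-\theta}$. For $i\ge0$, let $S_j^{(i)}$ be the part of $S_j(x)$ that comes from vertices $y$ with $u_y\ge2^{-i}/n$. We have
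\begin{equation}
\label{e:layers}
\|S_j^{(i)}\|_p\le CB_j2^{i(\ell_j\g-\theta_j)}\qquad\text{if }2^i\le2/t.
\end{equation}
To see this, apply Lemma \ref{lem:sum}, \eqref{e:kernel} and \eqref{e:bulk} on dyadic intervals $[v,2v)$ in three ranges.
\begin{itemize}
\item Above $u_*$, the mean number of neighbors is $O(nu_*(v/u_*)^\g)$. By \eqref{e:rec}, this range, if non-empty, contributes at most $Cnu_*M_j(u_*)\le CB_j$.
\item Between $1/n$ and $u_*$, the mean is at most $nv$. Since $\ell_j\g<1$, this range contributes at most $C\sum_vnvM_j(v)\le CB_j$.
\item Between $2^{-i}/n$ and $1/n$, the mean is at most $1$. This range contributes at most $CM_j(2^{-i}/n)$, which is bounded by the right side of \eqref{e:layers} because $2^i\le2/t$.
\end{itemize}

Let $I$ be the least $i\ge0$ such that no Poisson vertex has a mark in $(u,2^{-i}/n)$. Then $2^I\le2/t$, $\P(I=i)\le2^{1-i}$ and $S_j(x)=S_j^{(I)}$. By H\"older's inequality,
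$$\|R(x)\|_3\le\sum_{2^i\le2/t}\P(I=i)^{3/10}\Big\|O_x\prod_{j\to\ms r}S_j^{(i)}\Big\|_{30}\le Cs_nt^{-\theta}\sum_{2^i\le2/t}2^{i(\ell\g-\theta-3/10)}.$$
Since $\ell\g-3/10\le1/5<\bar\theta$, the last sum is $O(t^{\theta-\bar\theta})$. This proves \eqref{e:old}.

\subsection{Lower bounds}
Let $e_j(v)$ be the expected number of injective homomorphisms of the subtree at $j$ that send $j$ to a planted vertex with mark $v$. The Mecke formula gives
$$e_j(v)=\prod_{i\to j}\int_v^1\pi_n(v,w)e_i(w)\dif w.$$
For $1/n\le v\le w$, we have $\pi_n(v,w)\asymp v^{-\g}w^{\g-1}$. By \eqref{e:rec} and induction, there is a constant $u_0>0$ with $e_j\ge cN_j$ on $[1/n,u_0]$ for all $j$, including the root. The number of copies rooted at $x$ is at most $R(x)$ and at most $D_x$. So \eqref{e:bulk} and the Paley--Zygmund inequality give
\begin{equation}
\label{e:low1}
\P\big(D(u)\ge cN_{\ms r}(u)\big)\ge c,\qquad1/n\le u\le u_0.
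\end{equation}

Next let $u=t/n$ with $t\le1$ and $u_*\le n^{-1/2}$. Count only the copies rooted at $x$ in which all children of the root have marks above $u_*$. By \eqref{e:rec}, their expected number is at least
$$c\prod_{j\to\ms r}\int_{u_*}^{u_0}nu_*^{1-\g}v^{\g-1}N_j(v)\dif v\ge c\prod_{j\to\ms r}nu_*M_j(u_*)\ge cs_nt^{-\theta}.$$
Their number is at most $\prod_jS_j^{(0)}$, whose $L^2$-norm is $O(s_nt^{-\theta})$ by \eqref{e:layers}. Since $t^{-\theta}=(nu_*)^{b-\ell\g}$, we conclude that
\begin{equation}
\label{e:low2}
\P\big(D(t/n)\ge cs_nt^{-\theta}\big)\ge c,\qquad1\le t^{-\theta}\le n^{(b-\ell\g)/2}.
\end{equation}

\subsection{Conclusion}
By Lemma \ref{lem:count}, \eqref{e:root}, \eqref{e:bulk}, \eqref{e:old} and \eqref{e:low1},
$$cn\int_{1/n}^{u_0}N_{\ms r}(u)^2\dif u\le\s^2\le Cn\int_{1/n}^1N_{\ms r}(u)^2\dif u+Cs_n^2\int_{n^{-4k-1}}^1t^{-2\bar\theta}\dif t.$$
Thus $\s^2\asymp n$ if $\ell\g<1/2$, and $\s^2\asymp n(\log n)^{2m+1}$ if $\ell\g=1/2$. In both cases, $s_n/\s\asymp\delta_n\to0$ and $1/\delta_n\le n^{(b-\ell\g)/2}$. So \eqref{e:low2} applies to all $t\in[\delta_n^{1/\theta},1]$.

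Let $\theta<1/2$. Since $J_{\bar\theta}=J_\theta$, the same estimates, together with \eqref{e:low2} and \eqref{e:J}, give
$$\La(\s)\asymp n\s^{-3}\int_{1/n}^1N_{\ms r}(u)^3\dif u+J_\theta(\delta_n).$$
The first term is of order $n^{-1/2}$, $\delta_n^3\log n$ or $\delta_n^3$, according as $\ell\g$ is below, at or above $1/3$. As $\theta\le\ell\g$, it dominates in the first two cases. The second term dominates in the third. This is the order in \eqref{e:treerate}.

Finally, $\theta=1/2$ means that $\ell\g=1/2$ and $b=\ell$. Then \eqref{e:low2} applies for $n^{-1/2}\le t\le1$, and
$$\La(\s)\ge c\int_{n^{-1/2}}^{\delta_n^2}\delta_n^2\,\frac{{\rm d}t}t\ge c.$$
This completes the proof.\qed

\appendix
\section{Proof of Lemma \ref{lem:comp}}

\emph{The mean.} Fix $t_1$ with $\vp(t_1)<1$. It suffices to find $k$ points in $\R^d\times(0,1)$, with marks compatible with the orientation of $H_q$, for which the argument of $\vp$ is below $t_0$ on the edges of $H_q$ and above $t_1$ on all other pairs. These inequalities persist under small perturbations and under translations. Such points induce $H_q$ with probability at least $c$. Their marks are bounded below, so with probability at least $c$ they have no neighbor in the Poisson process. The Mecke formula then gives $\E K\ge cn$, with or without the early vertices.

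For a clique, take $k$ nearby points with marks in $(1/2,1)$. For a tree, let $\lambda$ be large and give the vertices of depth $i$ the mark $u_i:=\lambda^{i-k}$. Put $l_i:=(\beta t_0u_i^{-\g}u_{i+1}^{\g-1})^{1/d}$, so that $l_{i+1}=\lambda^{-1/d}l_i$. Displace the $j$th child of a vertex of depth $i$ from its parent by $jl_i/(2k)$ along the first axis. On the edges of $\ms T$, the argument of $\vp$ is then below $t_0$.

Consider a non-adjacent pair with depths $i'\le i''$, whose last common ancestor has depth $i$. For large $\lambda$, their distance is at least $l_i/(4k)$. Moreover, $i'\ge i$ and $i''\ge i+1$, and one of these inequalities is strict. So the argument of $\vp$ is at least $(4k)^{-d}t_0\lambda^\g$, which exceeds $t_1$ for large $\lambda$.

\smallskip
\emph{Concentration.} For $1\le j\le n$, let layer $j$ consist of the vertices of $\widehat\G$ with marks in $((j-1)/n,j/n]$. Let $\mathcal F_j$ be generated by the graph on the first $j$ layers, and let $K^{(j)}$ be the value of $K$ after deleting layer $j$. Then $\E[K^{(j)}\mid\mathcal F_j]=\E[K^{(j)}\mid\mathcal F_{j-1}]$. So the $j$th martingale difference of $K$ has $L^p$-norm at most $2\|K-K^{(j)}\|_p$.

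Now $|K-K^{(j)}|$ is at most the sum of $1+\deg(y)$ over layer $j$. By Lemma \ref{lem:sum}, which also holds at intensity $2$, its norm is $O((n/j)^\g)$ for $j\ge2$ and $O(\e^{-\g})=O(n^{2/3})$ for $j=1$. For $p\ge2$, the inequalities of Burkholder \cite{burk} and Minkowski bound the squared $L^p$-norm of a martingale by a constant times the sum of the squared $L^p$-norms of its differences. Hence
$$\|K-\E K\|_p^2\le Cn^{4/3}+C\sum_{j=2}^n(n/j)^{2\g}\le Cn^{4/3}.$$
Markov's inequality gives $\P(K<c_0n)\le Cn^{-p/3}$, and $p$ is arbitrary.\qed

\end{document}
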